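# The optimal correspondence theorem for ordered crossed products of Banach algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jeu and Messerschmidt proved that positive non-degenerate representations of a pre-ordered crossed product $(A\rtimes_\alpha G)^{\mathcal R}$ correspond to positive covariant representations, provided that $A$ has a positive bounded left approximate identity and $\mathcal R$ is non-degenerate. We replace these hypotheses by a necessary and sufficient condition. If $G$ is non-trivial and products span a dense subspace of $A$, the correspondence holds for all $\mathcal R$ exactly when $A$ has a bounded left approximate identity and a possibly different, possibly unbounded, positive one. This condition is strictly weaker, even for commutative Banach lattice algebras. We also prove a correspondence theorem that needs no approximate identity, and show that a Banach lattice algebra with a contractive approximate identity has a positive contractive one.

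## 1. Introduction

### Setting

We use the framework of [3]. Scalars are real. An *ordered space* is a Banach space $X$ with a closed convex cone $X_+$, which need not be proper or generating. Representations of algebras are bounded and act on Banach spaces. A representation $\pi$ of $A$ on $X$ is *non-degenerate* if $\pi(A)X$ has dense span. It is *positive* if $\pi(A_+)X_+\subseteq X_+$.

Throughout, $A$ is a Banach algebra with a closed cone satisfying $A_+A_+\subseteq A_+$, $G$ is a locally compact group, and $\alpha$ is a strongly continuous action of $G$ by bounded automorphisms of $A$ preserving $A_+$.

A *covariant pair* $(\pi,U)$ consists of a representation of $A$ and a strongly continuous representation of $G$ with $U_r\pi(a)U_r^{-1}=\pi(\alpha_r(a))$. It is non-degenerate if $\pi$ is, and positive if $\pi$ and all $U_r$ are. Its *integrated form*
$$(\pi\rtimes U)(f)x=\int_G\pi(f(r))U_rx\,dr$$
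is a representation of the algebra $\mathcal C=C_c(G,A)$ with product
$$(g*f)(s)=\int_G g(r)\alpha_r(f(r^{-1}s))\,dr .$$

The letter $\mathcal R$ denotes a non-empty *uniformly bounded* class of covariant pairs. This means that $\|\pi\|\le C$ and $\|U_r\|\le\nu(r)$ throughout $\mathcal R$, where $\nu$ is bounded on compact sets. The crossed product $B=(A\rtimes_\alpha G)^{\mathcal R}$ is the Hausdorff completion of $\mathcal C$ for the seminorm
$$\sigma(f)=\sup_{(\pi,U)\in\mathcal R}\|(\pi\rtimes U)(f)\|.$$
Its cone $B_+$ is the closure of the image of $\mathcal C_+=C_c(G,A_+)$. We use the same symbol for a function and its image in $B$. A pair is *$\mathcal R$-continuous* if its integrated form is $\sigma$-bounded, and so defines a representation of $B$.

We say that *the ordered correspondence holds for $\mathcal R$* if, on every ordered space, $(\pi,U)\mapsto\pi\rtimes U$ is a bijection from the positive non-degenerate $\mathcal R$-continuous pairs onto the positive non-degenerate representations of $B$. Omitting all references to order defines the *unordered correspondence*.

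### Known results

Dirksen, de Jeu and Wortel [1, Theorem 8.1] proved the unordered correspondence when $A$ has a bounded left approximate identity and all members of $\mathcal R$ are non-degenerate. The ordered version is the main theorem of [3].

**Theorem** (de Jeu–Messerschmidt [3, Theorem 3.13]). *If $A$ has a positive bounded left approximate identity and all members of $\mathcal R$ are non-degenerate, then the ordered correspondence holds for $\mathcal R$.*

Uniqueness theorems and applications to Beurling algebras appear in [2, 3]. More recently, Delfín, Farsi and Packer [4] extended the construction and its universal property to twisted actions. They work without order and assume a contractive two-sided approximate identity. I know of no earlier weakening of the hypotheses of the ordered theorem, and of no converse to either correspondence theorem.

### New results

Consider two conditions that involve only $A$ and its cone.

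* **(BI)** For every non-degenerate representation $\pi$ of $A$, there is a bounded net $(e_i)$ in $A$ with $\pi(e_i)\to I$ strongly.
* **(PI)** For every non-degenerate representation $\pi$ of $A$ and every vector $x$, we have $x\in\overline{\pi(A_+)x}$.

**Theorem A.** *Let $G\neq\{e\}$. The following are equivalent.*

1. *The ordered correspondence holds for every $\mathcal R$, degenerate members being allowed.*
2. *It holds for every $\mathcal R$ consisting of a single non-degenerate pair.*
3. *$A$ satisfies* (BI) *and* (PI).

*They are implied by the next condition, and are equivalent to it if $A^2$ has dense span in $A$.*

4. *$A$ has a bounded left approximate identity, and also a left approximate identity in $A_+$, not necessarily bounded.*

*The same statements hold for the unordered correspondence after deleting* (PI) *and the positive approximate identity.*

For $G=\{e\}$ both correspondences hold trivially, so all dynamical systems are covered. For non-trivial groups, the answer depends on neither the group nor the action. The necessity assertion concerns the full class of ordered spaces used in [3]; it is not claimed for Banach lattices alone.

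When (BI) or (PI) fails, a correspondence survives for an intrinsically defined class of representations. Call a representation $\pi$ of $A$ *norming* if, for some $c$ and all $x$,
$$\|x\|\le c\sup\{\|\pi(a)x\|:\|a\|\le1\}.$$
Call a representation $T$ of $B$ *norming* if, for some $c$, some compact $K\subseteq G$ and all $x$,
$$\|x\|\le c\sup\{\|T(f)x\|:f\in\mathcal C,\ \operatorname{supp}f\subseteq K,\ \|f\|_1\le1\}.$$
Call a positive $\pi$, respectively $T$, *full* if $X_+$ is the closed cone generated by $\pi(A_+)X_+$, respectively $T(B_+)X_+$.

**Theorem B.** *For arbitrary $A$, $G$, $\alpha$ and $\mathcal R$, integration is a bijection from the positive non-degenerate $\mathcal R$-continuous pairs with $\pi$ norming and full onto the positive non-degenerate representations of $B$ that are norming and full.*

The next result shows that Theorem A is a strict improvement of [3], and that positivity of the approximate identity is often automatic.

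**Theorem C.**

1. *A Banach lattice algebra with a contractive left (or two-sided) approximate identity has a positive contractive one. Hence the ordered correspondence holds for it, for all $G$, $\alpha$ and $\mathcal R$.*
2. *For every $\varepsilon>0$ there is a commutative Banach lattice algebra that has an approximate identity bounded by $1+\varepsilon$ and a positive approximate identity, but no positive bounded approximate identity.*
3. *For every $\varepsilon>0$ there is a two-dimensional Banach lattice algebra with an identity of norm $1+\varepsilon$ for which the ordered correspondence can fail, even on a Banach lattice.*

Section 6 removes the right approximate identity assumptions from the Beurling algebra and uniqueness results of [3].

## 2. Disintegration and the proof of Theorem B

Let $A^\sharp=A\oplus_1\mathbb R1$ be the unitization. Representations and automorphisms are extended unitally to $A^\sharp$. Strongly continuous group representations are bounded on compact sets, by the uniform boundedness principle.

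We use the standard actions of $A$ and $G$ on $\mathcal C$, as in [1]. With $\Delta$ the modular function, put
$$(af)(s)=af(s),\qquad (fa)(s)=f(s)\alpha_s(a),$$
$$(\delta_rf)(s)=\alpha_r(f(r^{-1}s)),\qquad (f\delta_r)(s)=\Delta(r)^{-1}f(sr^{-1}).$$
Let $m$ stand for $a$ or $\delta_r$. A change of variables gives
$$m(g*f)=(mg)*f,\qquad g*(mf)=(gm)*f. \tag{2.1}$$
If $T=\pi\rtimes U$, and $\hat m$ denotes $\pi(a)$ or $U_r$ accordingly, then
$$T(mf)=\hat mT(f),\qquad T(fm)=T(f)\hat m. \tag{2.2}$$
Thus $\sigma(mf)$ and $\sigma(fm)$ are at most $|m|\sigma(f)$, where $|a|=C\|a\|$ and $|\delta_r|=\nu(r)$. Also
$$\sigma(f)\le C\Big(\sup_{\operatorname{supp}f}\nu\Big)\|f\|_1. \tag{2.3}$$

The map $r\mapsto\delta_rf$ is continuous into $B$, and
$$g*f=\int_G g(r)(\delta_rf)\,dr\quad\text{in }B. \tag{2.4}$$
Indeed, both facts hold in the supremum norm on functions supported in a suitable compact set, and they pass to $B$ by (2.3). So the left actions extend to a covariant pair $(i_A,i_G)$ on $B$, whose integrated form is the left regular representation $\lambda$ of $B$.

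Fix a compact neighbourhood $K_0$ of $e$. For each neighbourhood $V\subseteq K_0$ of $e$, choose $0\le z_V\in C_c(G)$ supported in $V$ with integral $1$. For $T=\pi\rtimes U$,
$$T\big(z_V(r^{-1}\cdot)\otimes a\big)\to\pi(a)U_r\quad\text{strongly as }V\text{ shrinks}. \tag{2.5}$$

**Lemma 2.1.** *Let $(\pi,U)$ be an $\mathcal R$-continuous pair and $T=\pi\rtimes U$.*

(a) *$T$ is non-degenerate if and only if $\pi$ is. In that case $T$ determines $(\pi,U)$.*

(b) *$T$ is positive if and only if $\pi(a)U_r$ is positive for all $a\in A_+$ and $r\in G$.*

(c) *If $(\pi,U)$ is positive, then $T$ is full if and only if $\pi$ is.*

(d) *$T$ is norming if and only if $\pi$ is.*

*Proof.* The integral of a compactly supported continuous function with values in a closed cone or closed subspace lies in that cone or subspace. Together with (2.5), this proves (b). It also shows that $T(\mathcal C)X$ and $\pi(A)X$ have the same closed span, and that, for a positive pair, $T(\mathcal C_+)X_+$ and $\pi(A_+)X_+$ generate the same closed cone. This gives (c) and the first part of (a). The second part follows from (2.2).

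If $\pi$ is norming, then so is $T$, with $K=K_0$, by (2.5). For the converse, write $\pi(a)U_r=U_r\pi(\alpha_r^{-1}(a))$. If $\operatorname{supp}f\subseteq K$, this gives
$$\|T(f)x\|\le\|f\|_1\,\sup_{r\in K}\big(\|U_r\|\|\alpha_r^{-1}\|\big)\sup_{\|a\|\le1}\|\pi(a)x\|.\qquad\square$$

**Lemma 2.2.** *Every non-degenerate norming representation $T$ of $B$ is the integrated form of a non-degenerate $\mathcal R$-continuous pair.*

*Proof.* By (2.3), there is $c'$ with $\|y\|\le c'\sup_{\sigma(g)\le1}\|T(g)y\|$ for all $y$. Consider finite sums
$$x=\sum_kT(f_k)x_k,\qquad y=\sum_kT(mf_k)x_k .$$
By (2.1), $T(g)y=T(gm)x$ for all $g\in\mathcal C$. Hence $\|y\|\le c'\|T\|\,|m|\,\|x\|$.

The vectors $x$ of this form are dense. So there are well-defined bounded operators satisfying
$$\pi(a)T(f)=T(af),\qquad U_rT(f)=T(\delta_rf),$$
with $\|\pi\|\le c'C\|T\|$ and $\|U_r\|\le c'\|T\|\nu(r)$. The homomorphism and covariance identities hold on the span of $T(\mathcal C)X$, hence everywhere. The representation $U$ is strongly continuous on that span and locally bounded, hence strongly continuous.

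Finally, (2.4) gives $(\pi\rtimes U)(g)T(f)=T(g*f)=T(g)T(f)$. Thus $\pi\rtimes U=T$. The pair is therefore $\mathcal R$-continuous, and it is non-degenerate by Lemma 2.1(a). $\square$

*Proof of Theorem B.* By Lemma 2.1 the map is well defined and injective. Let $T$ be positive, non-degenerate, norming and full. Write $T=\pi\rtimes U$ by Lemma 2.2. Then $\pi$ is positive and norming by Lemma 2.1. For $f\in\mathcal C_+$ and $x\in X_+$,
$$U_rT(f)x=T(\delta_rf)x\in X_+ .$$
Since $T$ is full, $U_r$ is positive. Lemma 2.1(c) now shows that $\pi$ is full. $\square$

## 3. Sufficiency in Theorem A

**Lemma 3.1.** *If* (BI) *holds, every non-degenerate representation $T$ of $B$ is norming.*

*Proof.* The algebra $A$ does not yet act on the space $X$ of $T$, so we use an auxiliary module. Let $A$ act on the bounded linear maps $\zeta:A^\sharp\to X$ by $(a\zeta)(b)=\zeta(ba)$. For $f\in\mathcal C$ and $x\in X$, define $\zeta_{f,x}(b)=T(bf)x$. Then
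$$a\zeta_{f,x}=\zeta_{af,x},\qquad\|\zeta_{f,x}\|\le\max(1,C)\|T\|\sigma(f)\|x\|.$$
Let $Z$ be the closed span of these maps. Since $T$ is non-degenerate, the elements
$$\zeta_{g,T(f)x}=\zeta_{g*f,x}=\int_G g(r)\,\zeta_{\delta_rf,x}\,dr$$
span a dense subspace of $Z$. Here we used (2.1) and (2.4). Hence $A$ acts non-degenerately on $Z$.

By (BI) there is a net with $\|e_i\|\le M$ and $e_i\zeta\to\zeta$ for all $\zeta\in Z$. Evaluation at $1$ gives $T(e_if)x\to T(f)x$. Also, (2.4) gives $\lim_VT(z_V\otimes e_i)T(f)x=T(e_if)x$. So every $y$ in the span of $T(\mathcal C)X$ satisfies $y=\lim_i\lim_VT(z_V\otimes e_i)y$. Therefore
$$\|y\|\le M\sup\{\|T(g)y\|:\operatorname{supp}g\subseteq K_0,\ \|g\|_1\le1\}.$$
Both sides are continuous seminorms in $y$, so the inequality holds on $X$. $\square$

**Proof of (3)⇒(1).** Under (BI), Lemmas 2.1, 2.2 and 3.1 give the unordered correspondence for every $\mathcal R$.

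Assume (PI) as well. Positive pairs have positive integrated forms. Conversely, let $T=\pi\rtimes U$ be positive and non-degenerate. By Lemma 2.1(b), $\pi$ is positive, and for $x\in X_+$ we have
$$U_rx\in\overline{\pi(A_+)U_rx}\subseteq X_+ .$$
So the pair is positive. $\square$

**The relation between (3) and (4).** A bounded left approximate identity gives (BI). It also allows us to use the Cohen–Hewitt factorization theorem [5, §11]: every vector in a non-degenerate representation has the form $x=\pi(a)y$. If $(p_j)\subseteq A_+$ is any left approximate identity, then
$$\pi(p_j)x=\pi(p_ja)y\to x .$$
No bound on $(p_j)$ is needed. Thus (4) implies (3).

If $A^2$ has dense span, then $A$ acts non-degenerately on every finite direct sum $A\oplus\dots\oplus A$. Condition (BI), applied to $A$ itself, gives a bounded left approximate identity. Condition (PI), applied to the vectors $(a_1,\dots,a_n)$, gives a positive one. $\square$

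## 4. Necessity in Theorem A

Fix $t\ne e$ in $G$, and $0\le\varphi\in C_c(G)$ with $\varphi(t)=1$ and $\varphi(e)=0$.

For use in Section 6 we also fix a *weight* $\omega$, that is, a non-zero submultiplicative Borel function $G\to[0,\infty)$. Then $\omega(e)\ge1$, and $\omega$ is bounded above and away from zero on compact sets (see [3, Section 5]). For Theorem A, take $\omega=1$.

### 4.1. An induced pair

Let $\pi$ be a non-degenerate representation of $A$ on $X$, and write $bx$ for $\pi(b)x$. We use the usual regular covariant pair, with a norm adapted to actions that need not be uniformly bounded. Let $Y$ be the completion of $C_c(G,X)$ for
$$\|h\|_Y=\sup\{\omega(s)\|\alpha_s^{-1}(b)h(s)\|:s\in G,\ b\in A^\sharp,\ \|b\|\le1\}.$$
On functions supported in a fixed compact set, this norm is equivalent to the supremum norm. The evaluations $h\mapsto h(s)$ extend continuously to $Y$. Define
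$$(\tilde\pi(a)h)(s)=\alpha_s^{-1}(a)h(s),\qquad(\Lambda_rh)(s)=h(r^{-1}s).$$
The definition of the norm gives
$$\|\tilde\pi(a)\|\le\|a\|,\qquad\|\Lambda_r\|\le\omega(r)\max(1,\|\alpha_r^{-1}\|). \tag{4.1}$$
Covariance is immediate. Strong continuity of $\Lambda$ holds on $C_c(G,X)$ and extends to $Y$ by (4.1).

To check non-degeneracy, note that the functions $\psi\otimes ax$, with $\psi\in C_c(G)$, span a dense subspace of $Y$. Take a finite partition of unity $(\psi_k)$ on $\operatorname{supp}\psi$, with $\psi_k$ supported in a translate $s_kV$. Then
$$\Big(\sum_k\tilde\pi(\alpha_{s_k}(a))(\psi_k\psi\otimes x)\Big)(s)=\psi(s)\sum_k\psi_k(s)\,\alpha_{s^{-1}s_k}(a)x .$$
As $V$ shrinks, this tends uniformly to $\psi(s)ax$, with support in $\operatorname{supp}\psi$. So $\tilde\pi$ is non-degenerate.

Put $\mathcal R_\pi=\{(\tilde\pi,\Lambda)\}$ and $S=\tilde\pi\rtimes\Lambda$. For this class, $\sigma(f)=\|S(f)\|$.

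### 4.2. Necessity of (PI)

**Lemma 4.1.** *If the ordered correspondence holds for $\mathcal R_\pi$, then $x\in\overline{A_+x}$ for every $x\in X$.*

*Proof.* Put
$$P_0=\overline{A_+x},\qquad P_1=\{y\in X:A_+y\subseteq P_0\}.$$
These are closed cones with $P_0\subseteq P_1$ and $x\in P_1$. Order $Y$ by the closed cone
$$Y_+=\{h:h(s)\in P_1\text{ for all }s,\ \text{and }h(e)\in P_0\}.$$
If $a\in A_+$ and $h\in Y_+$, then every value $\alpha_s^{-1}(a)h(r^{-1}s)$ of $\tilde\pi(a)\Lambda_rh$ lies in $P_0$. So $S$ is positive by Lemma 2.1(b).

By hypothesis, $S$ is the integrated form of a positive pair. By Lemma 2.1(a), that pair is $(\tilde\pi,\Lambda)$. Since $\varphi\otimes x\in Y_+$, we conclude that
$$x=\big(\Lambda_{t^{-1}}(\varphi\otimes x)\big)(e)\in P_0.\qquad\square$$

### 4.3. Necessity of (BI)

**Lemma 4.2.** *If the ordered or the unordered correspondence holds for $\mathcal R_\pi$, there is a constant $c$ such that*
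$$\|x\|\le c\sup\{\|\pi(a)x\|:a\in A,\ \|\pi(a)\|\le1\}\qquad(x\in X). \tag{4.2}$$

*Proof.* Define two seminorms on $Y$ by
$$\tau(h)=\sup_{\sigma(f)\le1}\|S(f)h\|_Y,\qquad\|h\|_W=\|h(e)\|+\tau(h).$$
Then $\|h\|_W\le2\|h\|_Y$. Let $W$ be the Hausdorff completion for $\|\cdot\|_W$, and let $J:Y\to W$ be the canonical map. We have
$$\|S(f)h\|_W\le2\|S(f)h\|_Y\le2\sigma(f)\tau(h)\le2\sigma(f)\|h\|_W .$$
So $T(f)J=JS(f)$ defines a representation $T$ of $B$ on $W$. It is non-degenerate because $S$ is non-degenerate and $J$ is continuous with dense range. It is positive for the cone $\{0\}$.

Under either hypothesis, therefore, $T=\pi'\rtimes U'$ for some covariant pair. By (2.2),
$$U'_rJS(f)=T(\delta_rf)J=J\Lambda_rS(f),$$
so $U'_rJ=J\Lambda_r$. Since $\varphi(t)=1$ and $\varphi(e)=0$, it follows that
$$\|x\|\le\|\Lambda_{t^{-1}}(\varphi\otimes x)\|_W\le\|U'_{t^{-1}}\|\,\tau(\varphi\otimes x). \tag{4.3}$$

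Choose $\kappa>0$ with $\|\varphi\otimes y\|_Y\le\kappa\|y\|$ for all $y\in X$. Given $f$ with $\sigma(f)\le1$, $s\in G$, and $b\in A^\sharp$ with $\|b\|\le1$, set
$$a=\omega(s)\,\alpha_s^{-1}\Big(b\int_G f(r)\varphi(r^{-1}s)\,dr\Big)\in A .$$
For every $y\in X$,
$$ay=\omega(s)\,\alpha_s^{-1}(b)\,\big(S(f)(\varphi\otimes y)\big)(s).$$
Hence $\|\pi(a)\|\le\kappa$. Now put $y=x$ and take the supremum over $f$, $s$ and $b$. This gives
$$\tau(\varphi\otimes x)\le\kappa\sup\{\|ax\|:\|\pi(a)\|\le1\},$$
and (4.2) follows from (4.3). $\square$

The next lemma turns these inequalities into a bounded approximate identity. Its renormings are modelled on the $K$-functionals of interpolation theory.

**Lemma 4.3.** *Suppose every non-degenerate representation of $A$ satisfies (4.2), with a constant depending on the representation. Then* (BI) *holds.*

*Proof.* Suppose (BI) fails for a representation $\pi$ on $X$. After passing to the equivalent norm $\sup\{\|bx\|:b\in A^\sharp,\|b\|\le1\}$, we may assume that $\pi$ is contractive.

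Consider pairs $i=(F_i,\varepsilon_i)$, with $F_i\subseteq X$ finite and non-empty and $\varepsilon_i>0$. Direct them by increasing $F_i$ and decreasing $\varepsilon_i$. Give $X^{F_i}$ the maximum norm and the diagonal action, and put $\xi_i=(x)_{x\in F_i}$. For $D\in\{A,A^\sharp\}$ define
$$\|y\|_{i,D}=\inf_{b\in D}\big(\|b\|+\varepsilon_i^{-1}\|y-b\xi_i\|\big)\qquad(y\in X^{F_i}).$$
This is an equivalent norm, since
$$\frac{\|y\|}{\max(\varepsilon_i,\|\xi_i\|)}\le\|y\|_{i,D}\le\frac{\|y\|}{\varepsilon_i}.$$
Because $AD\subseteq D$, we have $\|ay\|_{i,D}\le\|a\|\|y\|_{i,D}$. The $c_0$-sum of these modules, over all $i$ and both choices of $D$, is therefore a non-degenerate representation $\rho$. Let $c$ be its constant in (4.2).

*Claim: if $\|\rho(a)\|\le1$, then $\|a\xi_i\|_{i,A}\le2$ for all $i$.*

For every index $j$, taking $b=1$ shows that $\|\xi_j\|_{j,A^\sharp}\le1$. Hence $\|a\xi_j\|_{j,A^\sharp}\le1$. So there are $b_j\in A$ and $\mu_j\in\mathbb R$ with
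$$\|b_j\|+|\mu_j|<2,\qquad\|(a-b_j)x-\mu_jx\|<2\varepsilon_j\quad(x\in F_j).$$
Thus $\pi(a-b_j)-\mu_jI\to0$ strongly.

If $\mu_j\not\to0$, then $|\mu_j|$ is bounded away from zero on a cofinal set of indices. On that set, $(a-b_j)/\mu_j$ is a bounded net in $A$ whose image tends strongly to $I$. This contradicts the choice of $\pi$. Hence $\mu_j\to0$, and $\pi(b_j)\to\pi(a)$ strongly. For fixed $i$ we obtain
$$\|a\xi_i\|_{i,A}\le\limsup_j\big(\|b_j\|+\varepsilon_i^{-1}\|(a-b_j)\xi_i\|\big)\le2,$$
which proves the claim.

By the claim and (4.2) for $\rho$, we have $\|\xi_i\|_{i,A}\le2c$ for all $i$. So there are $e_i\in A$ with
$$\|e_i\|\le2c+1,\qquad\|x-e_ix\|\le(2c+1)\varepsilon_i\quad(x\in F_i).$$
This net is bounded and $\pi(e_i)\to I$ strongly, again contradicting the choice of $\pi$. $\square$

Lemmas 4.1–4.3 prove (2)⇒(3). In the unordered case, Lemmas 4.2 and 4.3 suffice. Since (1)⇒(2) is trivial, Theorem A is proved.

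## 5. Proof of Theorem C

### Part 1

It is known that an identity of norm one in a Banach lattice algebra is positive; see [6, §3.1]. We extend this fact by an averaging argument.

Let $F\subseteq A_+$ be a finite subset of the unit ball, and let $n\ge1$. Choose $e_1,\dots,e_n$ successively from the contractive left approximate identity. For $x\in F$ write $x_0=x$ and $x_k=e_k^+x_{k-1}$, and make the choices so that
$$\|e_kx-x\|\le n^{-2},\qquad\|e_kx_{k-1}-x_{k-1}\|\le n^{-2}\qquad(x\in F).$$
Each $x_k$ is positive and has norm at most $1$.

Fix $x\in F$ and put $d=\sum_{k=1}^n|e_kx_{k-1}-x_{k-1}|$, so that $\|d\|\le1/n$. Summing the identities
$$x_k-x_{k-1}=(e_kx_{k-1}-x_{k-1})+e_k^-x_{k-1}$$
gives
$$x_m\ge x-d+\sum_{k=1}^me_k^-x_{k-1}\ge x-d\qquad(0\le m\le n).$$
Substitute $x_{k-1}\ge x-d$ into the first inequality with $m=n$. This yields
$$0\le\sum_{k=1}^ne_k^-x\le x_n+d+\sum_{k=1}^ne_k^-d,$$
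and hence $\|\sum_ke_k^-x\|\le3$. The element $p=\frac1n\sum_ke_k^+$ is positive, has norm at most $1$, and satisfies
$$\|px-x\|\le\frac1n\sum_k\|e_kx-x\|+\frac1n\Big\|\sum_ke_k^-x\Big\|\le\frac4n\qquad(x\in F).$$
As $A=A_+-A_+$, these elements, indexed by $(F,n)$, form a positive contractive left approximate identity.

In the two-sided case, impose the mirror-image conditions on $e_k$ at the same time. The same $p$ then also satisfies $\|xp-x\|\le4/n$. The assertion about the correspondence follows from Theorem A. $\square$

### Part 2

Put $\eta=\varepsilon/2$. For $n\ge1$, let $E_n=\mathbb R^3$ have basis $u,v,w$, the coordinatewise order, and the lattice norm
$$\|au+bv+cw\|=n|a|+(1+\eta)|b|+\eta|c|.$$
Define a positive operator $N$ by $Nu=Nv=w$ and $Nw=0$. Then $N^2=0$ and $\|N\|\le\eta$. Define a linear map $q$ from $E_n$ onto the commutative algebra $\mathcal N=\operatorname{span}\{I,N\}$ by
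$$q(u)=I,\qquad q(v)=I+N,\qquad q(w)=N .$$
Checking on the basis shows that $q$ is positive and contractive, and that $q(R\xi)=Rq(\xi)$ for $R\in\mathcal N$ and $\xi\in E_n$.

On the Banach lattice $A_n=L^1([0,\infty),E_n)$, define
$$Q_f(s)=\int_s^\infty q(f(r))\,dr,\qquad(fg)(s)=Q_f(s)g(s)+Q_g(s)f(s).$$
This product is commutative and preserves positivity. Splitting the quadrant along its diagonal gives $\|fg\|\le\|f\|\|g\|$. Moreover, $q\circ(fg)=-(Q_fQ_g)'$ almost everywhere, so $Q_{fg}=Q_fQ_g$. Consequently
$$(fg)h=Q_fQ_g\,h+Q_fQ_h\,g+Q_gQ_h\,f .$$
This expression is symmetric in $f,g,h$, so the product is associative. Thus $A_n$ is a commutative Banach lattice algebra.

If $q(\xi)=I$, then $(\chi_{[k,k+1]}\xi)\,g=g$ whenever $g$ is supported in $[0,k]$. Hence $(\chi_{[k,k+1]}\xi)_k$ is an approximate identity of norm $\|\xi\|$. The choice $\xi=v-w$ gives one of norm $1+\varepsilon$. The choice $\xi=u$ gives a positive one.

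Now let $(f_i)$ be any positive approximate identity of $A_n$. The map $f\mapsto Q_f(0)$ is a continuous homomorphism onto $\mathcal N$, so $Q_{f_i}(0)\to I$. Write $\int_0^\infty f_i=a_iu+b_iv+c_iw$ with $a_i,b_i,c_i\ge0$. Then
$$(a_i+b_i)I+(b_i+c_i)N\to I .$$
This forces $b_i,c_i\to0$ and $a_i\to1$. Therefore $\liminf_i\|f_i\|\ge n$.

Let $A$ be the $c_0$-sum of the algebras $A_n$. Using the approximate identities above in finitely many coordinates, and zero in the others, we obtain an approximate identity of $A$ bounded by $1+\varepsilon$, and also a positive one. Any positive approximate identity of $A$ projects to one of each $A_n$, so its norms tend to infinity. $\square$

### Part 3

Let $D=\operatorname{span}\{v,w\}\subseteq E_1$, with product $\xi\xi'=q(\xi)\xi'$. The map $q:D\to\mathcal N$ is bijective and multiplicative. Thus $D$ is a Banach lattice algebra, and its identity $v-w$ has norm $1+\varepsilon$.

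Let $P$ be the cone generated by $v-w$ and $w$. Then $D_+\subsetneq P$ and $D_+P\subseteq D_+$. With the cone $D_+\oplus P$ and a suitable norm, $D\oplus D$ is a Banach lattice.

Let $G=\mathbb Z/2$ act trivially on $D$. Let $\pi$ be diagonal multiplication on $D\oplus D$, let $U$ act by interchanging the summands, and take $\mathcal R=\{(\pi,U)\}$. By Lemma 2.1(b), $\pi\rtimes U$ is positive. The interchange is not positive, so by Lemma 2.1(a) no positive pair has this integrated form. $\square$

## 6. Two consequences

### 6.1. Beurling algebras

Suppose $\alpha$ is uniformly bounded and $\omega$ is a weight. Let $L=L^1(G,A,\omega;\alpha)$ be the completion of $\mathcal C$ for $\|f\|_{1,\omega}=\int\|f(s)\|\omega(s)\,ds$, ordered by the closure of $\mathcal C_+$. The bijection below was proved in [3, Theorem 5.9] assuming both a positive bounded left approximate identity and a bounded right approximate identity.

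**Corollary 6.1.** *Assume condition (4) of Theorem A. Then, on every ordered space, integration is a bijection from the positive non-degenerate pairs with $\sup_r\|U_r\|/\omega(r)<\infty$ onto the positive non-degenerate representations of $L$. Conversely, if $G\ne\{e\}$ and $A^2$ has dense span, this bijection implies (4).*

*Proof.* Let $\mathcal R$ consist of the single, possibly degenerate, pair $h\mapsto ah$, $h\mapsto\delta_rh$ on $L^1(G,A^\sharp,\omega)$. Its integrated form is left convolution, so $\sigma$ is at most a multiple of $\|\cdot\|_{1,\omega}$.

Put $\omega_0=\sup_{K_0}\omega$. We have $\|z_V\otimes1\|_{1,\omega}\le\omega_0$, and $f*(z_V\otimes1)\to f$ uniformly with supports in a fixed compact set. Thus $\|f\|_{1,\omega}\le\omega_0\sigma(f)$. So $B=L$, with equivalent norms and the same cone.

A pair with $\sup_r\|U_r\|/\omega(r)<\infty$ is then $\mathcal R$-continuous. Conversely, for a non-degenerate $\mathcal R$-continuous pair, (2.5) gives
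$$\|\pi(a)U_r\|\le\omega_0\,\|\pi\rtimes U\|\,\|a\|\,\omega(r),$$
where the norm of $\pi\rtimes U$ is taken on $L$. Letting $a$ run through a bounded left approximate identity bounds $\|U_r\|/\omega(r)$. Theorem A now gives the bijection.

For the converse, (4.1) shows that the representations $S$ and $T$ in Lemmas 4.1 and 4.2 are bounded on $L$. Those proofs use the correspondence only to write $S$ and $T$ as integrated forms of positive pairs. With Lemma 4.3, they therefore give (PI) and (BI), and hence (4). $\square$

### 6.2. Uniqueness

Let $E$ be a pre-ordered Banach algebra with closed cone, whose left regular representation $\lambda_E$ is a bipositive topological embedding. Let $(k_A,k_G)$ be a positive non-degenerate $\mathcal R$-continuous pair on $E$ that acts by left centralizers, that is, commutes with right multiplications. Call $(E,k_A,k_G)$ a *generating triple* if:

* $(k_A\rtimes k_G)(\mathcal C)$ is a dense subset of $\lambda_E(E)$;
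* for each positive non-degenerate $\mathcal R$-continuous pair $(\pi,U)$, there is a positive non-degenerate representation $T$ of $E$ on the same space with
$$\pi(a)T(y)=T(k_A(a)y),\qquad U_rT(y)=T(k_G(r)y)\qquad(y\in E). \tag{6.1}$$

Put $\widetilde B_+=\{b\in B:bB_+\subseteq B_+\}$. This is a closed cone that contains $B_+$ and is closed under products. It equals $B_+$ if $A$ has a positive bounded right approximate identity [3, Section 4]. The next result therefore contains [3, Corollary 4.8].

**Corollary 6.2.** *Assume condition (4) of Theorem A, and let $\mathcal R$ consist of non-degenerate pairs. Then $((B,\widetilde B_+),i_A,i_G)$ is a generating triple. For every generating triple there is a unique bipositive topological algebra isomorphism $\psi:(B,\widetilde B_+)\to E$ intertwining $(i_A,i_G)$ with $(k_A,k_G)$.*

*Proof.* Let $(e_i)$ be a bounded left approximate identity of $A$. Then $e_if\to f$ in $B$ for $f\in\mathcal C$, so $(i_A,i_G)$ and $\lambda$ are non-degenerate. By (2.1) this pair acts by left centralizers. It is positive for $B_+$, and hence for $\widetilde B_+$.

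By the unordered correspondence, (PI) and (2.5), every non-degenerate representation $T$ of $B$ satisfies $x\in\overline{T(B_+)x}$ for all $x$. If $T$ is positive, $b\in\widetilde B_+$ and $x\ge0$, it follows that
$$T(b)x\in\overline{T(bB_+)x}\subseteq X_+. \tag{6.2}$$
Taking $T=\lambda$ also shows that $B_+B_+$ is dense in $B_+$. If $b\widetilde B_+\subseteq\widetilde B_+$, then $bB_+B_+\subseteq B_+$, and so $b\in\widetilde B_+$.

If $T$ is the integrated form of a member of $\mathcal R$, then $T(f)x=\lim_i\lim_VT(f*(z_V\otimes e_i))x$. By (2.3), $\sigma(f)$ is thus at most a fixed multiple of $\|\lambda(f)\|$. Hence $\lambda$ is a bipositive topological embedding for $\widetilde B_+$. Together with (2.2) and (6.2), this proves the first assertion.

Now let $(E,k_A,k_G)$ be any generating triple. The map $\psi=\lambda_E^{-1}\circ(k_A\rtimes k_G)$ is a bounded homomorphism $B\to E$ with dense range. It intertwines the pairs by (2.2) and the centralizer property. Any intertwining topological algebra isomorphism also intertwines the integrated forms, so it must equal $\psi$.

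Integrating (6.1) gives $T\circ\psi=\pi\rtimes U$. Following [2], choose a subset of $\mathcal R$ that defines the same seminorm $\sigma$, and form its direct sum. We use the $c_0$-sum with the zero cone. This pair is positive and non-degenerate, and its integrated form is isometric. Hence $\psi$ is bounded below, and so is a topological isomorphism.

Applying $T\circ\psi=\pi\rtimes U$ to the pair $(i_A,i_G)$ on $(B,B_+)$ gives $\psi^{-1}(E_+)\subseteq\widetilde B_+$. Conversely, (6.2) applied to $\lambda_E\circ\psi$, together with the bipositivity of $\lambda_E$, gives $\psi(\widetilde B_+)\subseteq E_+$. $\square$
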